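\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\ii}{\mathrm i}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf Local Conservation Laws of Water Waves\par}

{\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We prove that the twelve conservation laws found by Benjamin and Olver
[{\it J.~Fluid Mech.}, 1982, V.125, 137--185] span all local conservation laws of three-dimensional gravity waves,
and that there are exactly eleven in the presence of surface tension.
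Densities and fluxes may depend on time, position and derivatives of any finite order.
Moreover, we obtain the corresponding result in every dimension and show that all generalized symmetries
of the water wave problem are point symmetries.
The main new tool is a reflection lemma for the symbols of characteristics.
Waves over a rigid bottom are treated as an example.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Benjamin and Olver~\cite{BO} computed the point symmetries of the free boundary problem for irrotational water waves.
From these they derived, in the absence of surface tension, eight conservation laws in two space dimensions and twelve in three.
Olver~\cite{Olver1983} then proved by methods of complex analysis that the two-dimensional list is complete.
He indicated the extension to three-dimensional waves, with or without surface tension, but did not prove it.
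The known laws have since been derived in other ways~\cite{GOT,LH,OC}.
To our knowledge, the completeness of the three-dimensional list has remained open.

For the three-dimensional Euler equations without a boundary, all local conservation laws and symmetries
were recently found by Shevyakov~\cite{Shevyakov}.
That result does not cover water waves.
In the irrotational case the interior equation is the Laplace equation,
which has conservation laws and symmetries of arbitrarily high order,
and one has to decide which of them survive at the free surface.

We answer this question in Theorems~\ref{ThmSym} and~\ref{ThmCL}. Together they give the following result.

\begin{theorem}\label{ThmMain}
Consider the water wave problem in $n\geqslant2$ space dimensions with arbitrary constant gravity~$g$ and surface tension~$\sigma$.

1) Every generalized symmetry, of any finite order, is a point symmetry.

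2) A basis of the space of local conservation laws is formed by the laws of mass, energy, momentum,
center of mass and angular momentum together with, if $\sigma=0$, the virial law.

3) This space has dimension $\frac12n(n+3)+3$ if $\sigma=0$ and $\frac12n(n+3)+2$ if $\sigma\ne0$.
For $n=3$ these numbers are twelve and eleven.
\end{theorem}

For $n=2,3$ the symmetries and conservation laws themselves are those of~\cite{BO}.
We also claim no novelty for statements 2 and~3 when $n=2$.
The count of eight is Olver's theorem, and the count of seven with surface tension is attributed in~\cite{OC} to the same paper.
The new assertions are the completeness of the list for $n\geqslant3$ and the absence of higher symmetries for all $n\geqslant2$.

Our approach has parallels with the work of Kunzinger and Popovych~\cite{KP} on potential conservation laws.
They regard a potential system as foliated over the initial system and recognize the laws coming from the base
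by the fact that their completely reduced characteristics are free of the added variables.
Their tools are the Hadamard lemma, Euler operators with respect to the added variables, and weighted jet spaces.
Here the free surface plays the role of the added variables.
The interior part of a conservation law comes from the Laplace equation, so its reduced characteristic does not involve the surface.
Euler operators with respect to the surface variables nevertheless subject this characteristic to boundary conditions,
in which the slope and the speed of the surface are arbitrary.
These two facts bound its order.
In the plane the argument is completed with a weighted foliated system over the jets of a complex potential.
Lowering the order of a symmetry by examining its top symbol is a known strategy for systems without boundary~\cite{AT,Shevyakov}.
Lemma~\ref{LemRefl} is what makes it work at a free surface.

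Section~\ref{SecBasic} sets up the jet spaces and the definitions, and
Section~\ref{SecChar} embeds conservation laws into symmetries by means of characteristics.
The reflection lemma is proved in Section~\ref{SecRefl}.
It is applied for $n\geqslant3$ in Section~\ref{SecMulti} and for $n=2$ in Section~\ref{SecTwo}.
Symmetries and conservation laws are then listed in Sections~\ref{SecFirst} and~\ref{SecCrit}.
The last section deals with a rigid bottom.

\section{Basic properties of the water wave problem}\label{SecBasic}

We write $x_0=t$ and $x=(x_1,\dots,x_n)=(x',y)$.
The ranges of indices are
\[
\mu,\nu=0,\dots,n,\qquad i,j=1,\dots,n,\qquad a,b=0,\dots,n-1,
\]
and repeated indices are summed. Multiindices $J$ refer to the variables $(t,x')$ only.
The symbols $\nabla$ and $\Delta$ refer to~$x$, and $\nabla'$ to~$x'$.
For the velocity potential $\phi(t,x)$ and the elevation $\eta(t,x')$ put
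\begin{gather*}
N=(N_\mu)=(-\eta_t,-\nabla'\eta,1),\qquad \p_N=N_i\p_{x_i},\qquad W=\sqrt{1+|\nabla'\eta|^2},\\
Z=(Z^\mu)=(1,\nabla\phi),\qquad B=\phi_t+\tfrac12|\nabla\phi|^2+gy,\qquad H=\nabla'\cdot(\nabla'\eta/W).
\end{gather*}
The water wave problem consists of the equation $\Delta\phi=0$ in the fluid and the conditions
\begin{equation}\label{EqBC}
K^1:=\eta_t-\p_N\phi=-Z^\mu N_\mu=0,\qquad K^2:=B-\sigma H=0\qquad\mbox{for}\quad y=\eta.
\end{equation}

Let $\cL$ be the manifold of infinite jets of functions $\phi(t,x)$ that are harmonic in~$x$.
Its coordinates are $t$, $x$, $\phi_J$ and $\phi_{Jy}$.
A smooth function of finitely many of them is called an \emph{interior function}.
Thus interior functions are completely reduced in the sense of~\cite{KP}.
Total derivatives are denoted by~$D_\mu$. On differential functions, $\nabla$, $\Delta$ and $\p_N$ are formed with total derivatives.

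Let $\cJ$ be the manifold of pairs consisting of an infinite jet of $\eta$ at $(t,x')$ and a point of $\cL$ over $(t,x',\eta)$.
Its total derivatives $\bar D_a$ act on interior functions as $D_a+\eta_aD_y$.
We put $\bar\nabla=(\bar D_1,\dots,\bar D_{n-1})$.
Finally, let $\cC=\{\xi\in\mathbb C^{n+1}\mid\xi_i\xi_i=0\}$. The function $\exp(\xi_\mu x_\mu)$ is harmonic exactly when $\xi\in\cC$.

\begin{lemma}\label{LemCauchy}
Fix $\eta$. Let $R$ be a linear differential operator in $(t,x)$ of order at most~$k$, and let $r(\xi)$ be the part of degree $k$ of its symbol.
There are differential operators $R_0$ and $R_1$ in $(t,x')$, of orders at most $k$ and $k-1$, such that
$Rv=R_0v+R_1\p_Nv$ on the surface for every harmonic~$v$.
The parts $r_0$ and $r_1$ of degrees $k$ and $k-1$ of their symbols satisfy
\begin{equation}\label{EqSymbols}
r(\xi)=r_0(\theta)+N_i\xi_i\,r_1(\theta),\qquad \theta_a=\xi_a+\eta_a\xi_n,\qquad\xi\in\cC.
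\end{equation}
\end{lemma}

\begin{proof}
On the surface we have
\begin{equation}\label{EqCauchy}
\begin{aligned}
&v_y=W^{-2}(\p_Nv+\nabla'\eta\cdot\bar\nabla v),\qquad&&v_a=\bar D_av-\eta_av_y,\\
&\p_Nv_y=-\bar\nabla\cdot\nabla'v,&&\p_Nv_a=\bar D_a\p_Nv+\nabla'\eta_a\cdot\nabla'v-\eta_a\p_Nv_y.
\end{aligned}
\end{equation}
These formulas express the Cauchy data of the harmonic functions $v_\mu$ through those of~$v$, so the first claim follows by induction.
For~\eqref{EqSymbols}, take $v=\exp(s\xi_\mu x_\mu)$ and compare the coefficients of~$s^k$.
\end{proof}

Let $\psi$ and $\chi$ be the values of $\phi$ and $\p_N\phi$ on the surface (cf.~\cite{Zakharov}).
By~\eqref{EqCauchy} and the Cauchy--Kovalevskaya theorem, $\cJ$ is the space of infinite jets of three unconstrained functions
$\eta$, $\psi$, $\chi$ of $(t,x')$. In these variables
\begin{equation}\label{EqEvol}
K^1=\eta_t-\chi,\qquad K^2+\phi_yK^1=\psi_t-\phi_y\chi+\tfrac12|\nabla\phi|^2+g\eta-\sigma H,
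\end{equation}
where $\nabla\phi$ is a function of $\chi$, $\nabla'\psi$ and $\nabla'\eta$.
Let $\cS\subset\cJ$ be the manifold defined by~\eqref{EqBC} and all its differential consequences.
By~\eqref{EqEvol}, its coordinates are $t$, $x'$, the horizontal derivatives of $\eta$ and~$\psi$, and all derivatives of~$\chi$
(order zero included).
A smooth function of finitely many of them is called a \emph{surface function}.
Exchanging $(\nabla'\psi,\chi)$ for $\nabla\phi$, we see that $t$, $x$, $\phi$, $\nabla\phi$, $\nabla'\eta$ and $H$
are functionally independent on~$\cS$.

Any values of finitely many coordinates of $\cS$ are attained by an analytic local solution.
Indeed, one takes a polynomial for $\eta$, puts $\chi=\eta_t$, solves the first-order equation for $\psi$ with polynomial initial data,
and then solves the Cauchy problem for~$\phi$.
Hence an identity holds on $\cS$ if and only if it holds for all analytic local solutions.
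Below, ``solution'' always means such a solution.

Our functions may be understood either as globally defined on $\cL$ and $\cS$,
or as germs at a fixed point of $\cS$ and at its image in~$\cL$.
The second reading admits, for instance, densities with denominators.
The proofs are the same for both, and for germs one works in small coordinate boxes.

Two standard facts will be used.
By the Hadamard lemma and~\eqref{EqEvol}, a differential function on $\cJ$ that vanishes on $\cS$
is a combination of finitely many total derivatives of $K^1$ and $K^2$, with differential functions as coefficients.
Further, for two or more independent variables, a tuple of differential functions whose total divergence vanishes identically
(a \emph{null divergence}) has the form $D_\nu A^{\mu\nu}$ with skew-symmetric differential functions $A^{\mu\nu}$
\cite[Theorem~4.24]{Olver1993}.

For skew-symmetric $A^{\mu\nu}$, the relations $\eta_{ab}A^{ab}=0$ and $N_\mu N_\nu D_yA^{\mu\nu}=0$ give
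\begin{equation}\label{EqCurl}
N_\mu D_\nu A^{\mu\nu}=\bar D_a(N_\mu A^{\mu a}).
\end{equation}

\begin{definition}\label{DefCL}
A \emph{conserved pair} $(F,G)$ consists of interior functions $F^\mu$ and surface functions $G^a$ such that
\[
D_\mu F^\mu=0\quad\mbox{on }\cL,\qquad \bar D_aG^a=F^\mu N_\mu\quad\mbox{on }\cS.
\]
It is \emph{trivial} if $F^\mu=D_\nu A^{\mu\nu}$ on $\cL$ and $G^a=N_\mu A^{\mu a}+\bar D_bC^{ab}$ on $\cS$
for some skew-symmetric interior functions $A^{\mu\nu}$ and surface functions~$C^{ab}$.
A \emph{local conservation law} is a class of conserved pairs modulo trivial ones.
\end{definition}

For a conserved pair, the quantity $\int F^0dx+\int G^0dx'$ changes only through fluxes across fixed boundaries.
The conserved densities of \cite{BO,Olver1983} are the functions $G^0$ of pairs with $F^0=0$.
Note~\ref{NoteDensities} shows that this restriction does not affect the count.

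Consider a variation $(\phi+\varepsilon v,\eta+\varepsilon\zeta)$ with harmonic~$v$.
A prime on a differential function will denote its linearization.
If $D_\mu F^\mu=0$ on~$\cL$, then $\bar D_aF^a=-N_\mu D_yF^\mu$. The variation of $F^\mu N_\mu$ on the surface is therefore
\begin{equation}\label{EqVar}
N_\mu F'^\mu v+\zeta N_\mu D_yF^\mu-\zeta_aF^a=N_\mu F'^\mu v-\bar D_a(\zeta F^a).
\end{equation}
Introduce the surface operators
\[
\sM=\bar D_t+\nabla'\phi\cdot\bar\nabla,\qquad \sM^*\zeta=-\bar D_a(Z^a\zeta),\qquad \sP=(D_yB)-\sigma H'.
\]
Here $\sM^*$ is the formal adjoint of~$\sM$, and $\sM=Z^\mu D_\mu$ on interior functions restricted to~$\cS$.
The operator $H'$ is formally self-adjoint, of second order, and contains horizontal derivatives only. Its principal symbol is
\[
\varkappa=W^{-3}\bigl(W^2|\theta'|^2-(\theta'\cdot\nabla'\eta)^2\bigr),\qquad\theta'=(\theta_1,\dots,\theta_{n-1}),
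\]
which is positive for real $\theta'\ne0$.
Using~\eqref{EqVar} with $F=Z$, we find that at a solution the variations of $K^1$ and $K^2$ are
$-(\sM^*\zeta+\p_Nv)$ and $\sM v+\sP\zeta$.
This gives the familiar linearized boundary conditions
\begin{equation}\label{EqLin}
\sM^*\zeta+\p_Nv=0,\qquad \sM v+\sP\zeta=0.
\end{equation}

\begin{definition}
A \emph{generalized symmetry} $(Q,q)$ consists of an interior function $Q$ and a surface function $q$ such that $\Delta Q=0$ on $\cL$ and
\begin{equation}\label{EqSym}
\sM^*q+\p_NQ=0,\qquad \sM Q+\sP q=0\qquad\mbox{on }\cS.
\end{equation}
\end{definition}

\begin{note}\label{NoteGravity}
The passage to a freely falling frame,
\[
\tilde y=y+\tfrac12gt^2,\qquad\tilde\eta=\eta+\tfrac12gt^2,\qquad\tilde\phi=\phi+gty+\tfrac16g^2t^3,
\]
maps the problem to the one with $g=0$.
It preserves $t$, $x'$, the space-time volume, the function~$B$ and the vector field~$Z$.
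If $F$ is transformed as a vector field while $G$, $Q$ and $q$ are kept,
then conserved pairs, trivial pairs and symmetries are preserved.
We therefore assume $g=0$ in Sections~\ref{SecChar}--\ref{SecCrit}.
\end{note}

\section{Characteristics of conservation laws}\label{SecChar}

Let $(F,G)$ be a conserved pair. On the jets of arbitrary functions~$\phi$, the expression
\[
D_\mu F^\mu-\sum_J\frac{\p F^n}{\p\phi_{Jy}}D_J\Delta\phi
\]
contains no derivatives with two $y$-differentiations. It vanishes on~$\cL$ and hence vanishes identically.
Integration by parts yields a tuple $\tilde F$, equal to $F$ on~$\cL$, such that
\begin{equation}\label{EqChar}
D_\mu\tilde F^\mu=Q\,\Delta\phi\quad\mbox{identically},\qquad Q=\sum_J(-D)_J\frac{\p F^n}{\p\phi_{Jy}}.
\end{equation}
We call the interior function $Q$ the \emph{characteristic} of the pair. By construction it does not involve~$\eta$.

\begin{lemma}\label{LemP}
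A surface function $q$ with $\sP q=0$ on $\cS$ is zero.
\end{lemma}

\begin{proof}
On $\cS$ we have $D_yB=\sM\phi_y=W^{-2}\chi_t+\cdots$, where the omitted terms contain no time derivatives of~$\chi$.
For $\sigma=0$ the claim follows, since $D_yB\ne0$ on a dense set.

Let $\sigma\ne0$. Suppose that $q$ depends on some coordinates $\chi_J$ with $J$ containing~$t$,
and choose one of them with the greatest number of $x_1$-differentiations.
The derivative of $\sP q$ with respect to $\chi_{Jx_1x_1}$ is then a nonvanishing multiple of $\p q/\p\chi_J$, which is a contradiction.
So $q$ is free of time derivatives of~$\chi$, and $0=\p(\sP q)/\p\chi_t=W^{-2}q$.
\end{proof}

\begin{proposition}\label{PropChar}
The characteristic $Q$ of a conserved pair is the first component of a generalized symmetry.
It vanishes if and only if the pair is trivial.
\end{proposition}

\begin{proof}
Fix a harmonic $\phi$ and linearize~\eqref{EqChar}. This gives $D_\mu\tilde F'^\mu v=Q\Delta v$ for an arbitrary function~$v$.
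The Euler operator with respect to $v$ yields $\Delta Q=0$.
Hence $\tilde F'v-(0,Q\nabla v-v\nabla Q)$ is a null divergence in~$v$ and equals $D_\nu A^{\mu\nu}$.
Replacing $A^{\mu\nu}$ by its linearization at $v=0$, we may assume it linear in~$v$.

By the Hadamard lemma and integration by parts, there are functions $\lambda$, $q$ and $\tilde G^a$ on~$\cJ$,
with $\tilde G=G$ on~$\cS$, such that
\begin{equation}\label{EqSurfChar}
F^\mu N_\mu-\bar D_a\tilde G^a=\lambda K^1+qK^2\qquad\mbox{on }\cJ.
\end{equation}
We vary this identity at a solution, with $v$ harmonic and $\zeta$ arbitrary.
Then $\tilde F'v=F'v$, and \eqref{EqCurl} and~\eqref{EqVar} show that
\[
Q\p_Nv-v\p_NQ+\lambda(\sM^*\zeta+\p_Nv)-q(\sM v+\sP\zeta)
\]
is the total divergence in $(t,x')$ of a linear differential expression in $\p_Nv$, $v$ and~$\zeta$.
These three functions on the surface are unrelated, so each of the corresponding Euler operators annihilates the displayed expression:
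\begin{equation}\label{EqEuler}
Q+\lambda=0,\qquad \p_NQ+\sM^*q=0,\qquad \sM\lambda-\sP q=0.
\end{equation}
The solution was arbitrary, so these equations hold on~$\cS$. Thus $(Q,q|_\cS)$ is a generalized symmetry.

For a trivial pair $F^n=D_aA^{na}$.
The operator defining $Q$ in~\eqref{EqChar} is the Euler operator in $(t,x')$ with respect to~$\phi_y$, and so $Q=0$.

Conversely, let $Q=0$. Then $\tilde F$ is a null divergence, and after subtracting a trivial pair we may assume $F=0$.
The argument that led to~\eqref{EqChar} gives, identically on~$\cJ$,
\[
\bar D_aG^a=\sum_J\frac{\p G^0}{\p\eta_J}\bar D_JK^1+\sum_J\frac{\p G^0}{\p\psi_J}\bar D_J(K^2+\phi_yK^1),
\]
where only horizontal multiindices occur.
Horizontal integration by parts produces~\eqref{EqSurfChar} with $\lambda$ and $q$ depending only on the coordinates of~$\cS$.
By~\eqref{EqEuler} and Lemma~\ref{LemP} they vanish on~$\cS$, and hence identically.
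Therefore $\tilde G$ is a null divergence, and the pair is trivial.
\end{proof}

\section{A reflection lemma}\label{SecRefl}

For $\xi\in\cC$ and a point of $\cS$ put
\[
\xi^*=\xi-2W^{-2}(N_i\xi_i)N.
\]
The spatial part of $\xi^*$ is the mirror image of that of $\xi$ in the tangent plane of the surface.
The covectors $\xi$ and $\xi^*$ both lie in $\cC$ and have the same restriction $\theta$ to the moving surface.
The next lemma says that, at leading order, a symmetry acts in the same way on an incident and a reflected wave.

\begin{lemma}\label{LemRefl}
Let $(Q,q)$ be a generalized symmetry and let $Q$ have order at most~$k$, where $k\geqslant1$.
Denote by $r(\xi)$ the part of degree $k$ of the symbol of $R=Q'+qD_y$.
Then at every point of $\cS$ the value $r(\xi)$, $\xi\in\cC$, depends only on the restriction $\theta$ of~$\xi$.
In particular, $r(\xi)=r(\xi^*)$.
\end{lemma}

\begin{proof}
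Fix a solution and a point of its surface.
Along the solution $q$ is a function of $(t,x')$, and Lemma~\ref{LemCauchy} applies to~$R$.
By~\eqref{EqSymbols} it suffices to prove that $r_1=0$.

We first linearize the left-hand sides of~\eqref{EqSym}.
Second derivatives of $v$ arise from the variations of the coefficients in two places only.
The variation of $\sM^*$ contributes $-q\bar\nabla\cdot\nabla'v=q\p_Nv_y$, and the variation of $D_yB$ contributes $q\sM v_y$.
The linearized equations thus have the form
\begin{equation}\label{EqSecondVar}
\sM^*q'+\p_NRv=\rho_1,\qquad \sM Rv+\sP q'=\rho_2.
\end{equation}
Here $q'$ is the variation of~$q$. The expressions $\rho_1$ and $\rho_2$ are linear in $v$, $\zeta$ and their first derivatives,
except that for $\sigma\ne0$ the expression $\rho_2$ also contains second derivatives of~$\zeta$.

Express all derivatives of $v$ through the Cauchy data $v$ and $\p_Nv$.
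By the Hadamard lemma applied to~\eqref{EqSym}, equations~\eqref{EqSecondVar} are obtained from~\eqref{EqLin}
by applying linear differential operators in $(t,x')$.
Consequently they also hold for the following formal solution of~\eqref{EqLin}.

Take a constant real covector $\theta$ with $\theta'\ne0$ and $\omega:=\theta_0+\nabla'\phi\cdot\theta'\ne0$ near the chosen point.
Consider formal series $e^{s\theta_ax_a}\sum_{l\leqslant l_0}c_l(t,x')s^l$ with smooth coefficients.
We write $O(s^{l_0})$ for such a series and suppress the exponential.
The operators $\sM$ and $\sM^*$ act on these series with leading terms $s\omega$ and $-s\omega$, so they are invertible.
Put
\[
\zeta=e^{s\theta_ax_a},\qquad \p_Nv=-\sM^*\zeta,\qquad v=-\sM^{-1}\sP\zeta.
\]
This triple solves~\eqref{EqLin}. Eliminating $q'$ from~\eqref{EqSecondVar}, we get
\begin{equation}\label{EqElim}
\sM Rv-\sP(\sM^*)^{-1}\p_NRv=\rho_2-\sP(\sM^*)^{-1}\rho_1.
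\end{equation}
No bound on the order of $q$ is therefore needed.

Let $\sigma=0$. Then $\sP$ is multiplication by a function, $v=O(s^{-1})$ and $\p_Nv=s\omega+O(1)$.
By Lemma~\ref{LemCauchy}, the derivatives of $v$ of order $l$ are $O(s^l)$.
The right-hand side of~\eqref{EqElim} is $O(s)$, and the left-hand side equals
\[
s^{k+1}\omega^2r_1(\theta)+O(s^k).
\]
Since $k\geqslant1$, we obtain $r_1(\theta)=0$.

Let $\sigma\ne0$. Then $v=s\sigma\varkappa/\omega+O(1)$, $\p_Nv=O(s)$, and the derivatives of $v$ of order $l$ are $O(s^{l+1})$.
The operator $\sP(\sM^*)^{-1}$ has the leading term $s\sigma\varkappa/\omega$.
There are two covectors in $\cC$ with restriction~$\theta$. For them $N_i\xi_i=\pm m$, where $m^2=-W^3\varkappa\ne0$.
On these covectors the top symbol of $\p_NR$ takes the values $\pm mr_0+m^2r_1$.
By Lemma~\ref{LemCauchy}, the operator acting on the datum $v$ in $\p_NRv$ therefore has the symbol $m^2r_1$ in degree $k+1$.
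The right-hand side of~\eqref{EqElim} is $O(s^3)$, and the left-hand side equals
\[
-s^{k+3}(\sigma\varkappa/\omega)^2m^2r_1(\theta)+O(s^{k+2}).
\]
Again $r_1(\theta)=0$.

In both cases the polynomial $r_1$ vanishes on an open set of real covectors, and so it is zero.
\end{proof}

\begin{corollary}\label{CorFirst}
If $(Q,q)$ is a generalized symmetry and $Q$ has order at most one, then $q=-X^\mu N_\mu$, where $X^\mu=\p Q/\p\phi_\mu$.
\end{corollary}

\begin{proof}
For $k=1$ we have $r(\xi)=X^\mu\xi_\mu+q\xi_n$. Choosing $\xi\in\cC$ with $N_i\xi_i\ne0$, we get $r(N)=0$.
\end{proof}

\section{The multi-dimensional case}\label{SecMulti}

We will use the following observation: a polynomial that has degree at most one in $\xi_n$ and vanishes on $\cC$ is zero.
Indeed, two points of $\cC$ lie over a generic $(\xi_0,\dots,\xi_{n-1})$.

The next lemma is a version, with $t$ as an additional variable, of a known linearity theorem for symmetries of
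second-order linear equations~\cite{SS}. We include its short proof.

\begin{lemma}\label{LemAffine}
Let $n\geqslant3$. An interior function $Q$ with $\Delta Q=0$ on $\cL$ is affine in $\phi$ and its derivatives.
\end{lemma}

\begin{proof}
Fix a harmonic~$\phi$. The second variation $Q''(v,\tilde v)$ is harmonic for all real harmonic $v$ and~$\tilde v$,
and by bilinearity also for complex ones.
For $v=\exp(\xi_\mu x_\mu)$ and $\tilde v=\exp(\tilde\xi_\mu x_\mu)$ with $\xi,\tilde\xi\in\cC$ it equals $E\,v\tilde v$.
Here $E$ is a polynomial in $(\xi,\tilde\xi)$ of degree at most one in each of $\xi_n$ and~$\tilde\xi_n$,
whose coefficients are the second partial derivatives of $Q$ in the variables $\phi_J$, $\phi_{Jy}$. Harmonicity means that
\[
2\xi_i\tilde\xi_iE+2(\xi_i+\tilde\xi_i)D_iE+\Delta E=0\qquad\mbox{on }\cC\times\cC.
\]
If $E\ne0$, its top homogeneous part $E_{\rm top}$ satisfies $\xi_i\tilde\xi_iE_{\rm top}=0$ on $\cC\times\cC$.
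For $n\geqslant3$ this variety is irreducible, and $\xi_i\tilde\xi_i$ does not vanish identically on it.
So $E_{\rm top}$ vanishes on $\cC\times\cC$ and is zero, which is a contradiction.
\end{proof}

\begin{proposition}\label{PropMulti}
If $n\geqslant3$ and $(Q,q)$ is a generalized symmetry, then $Q$ has order at most one.
\end{proposition}

\begin{proof}
Suppose that $Q$ has order $k\geqslant2$. Then the polynomial $r$ of Lemma~\ref{LemRefl} is the principal symbol of~$Q'$.
By Lemma~\ref{LemAffine}, its coefficients depend only on $(t,x)$.
Fix $(t,x)$. The identity $r(\xi)=r(\xi^*)$ holds for an open set of values of $N_0=-\chi$ and $\nabla'\eta$.
It is rational in them and hence holds for all real values.

If $N_i\xi_i\ne0$, then varying $N_0$ changes $\xi^*_0$ arbitrarily and fixes the other components of~$\xi^*$.
Such $\xi^*$ are dense in~$\cC$, so $r|_\cC$ does not depend on~$\xi_0$.
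Varying $\nabla'\eta$ and using continuity, we see that $r|_\cC$ is invariant under all spatial reflections, and thus under~${\rm O}(n)$.

For $\xi\in\cC$, the real and imaginary parts of $(\xi_1,\dots,\xi_n)$ are orthogonal and of equal length.
A rotation in their plane multiplies this vector by $e^{\ii\vartheta}$, with $\vartheta$ arbitrary.
Hence $r(\xi)=e^{\ii k\vartheta}r(\xi)$. So $r$ vanishes on~$\cC$ and is zero, contrary to the choice of~$k$.
\end{proof}

\section{The two-dimensional case}\label{SecTwo}

For $n=2$ the cone $\cC$ is reducible and Lemma~\ref{LemAffine} fails.
As in~\cite{Olver1983}, we pass to complex variables.
Put $z=x_1+\ii y$. The stream function completes $\phi$ to the complex potential $f(t,z)$, with $\phi=\mathop{\rm Re}f$.
In this section $j$ and $l$ are nonnegative integers, the summation convention is not used, and $f_{jl}=\p_t^j\p_z^lf$.
We adjoin the values $\mathop{\rm Im}f_{j0}$ to the coordinates of $\cL$, $\cJ$ and~$\cS$.
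An interior function becomes a function of $t$, $z$, $f_{jl}$ and their conjugates that does not depend on these added coordinates.

\begin{lemma}\label{LemHol}
If $\Delta Q=0$ on~$\cL$, then the functions $P_{jl}=\p Q/\p f_{jl}$ are holomorphic in $z$ and in all derivatives of~$f$.
The functions $P_{j0}$ are real and depend only on~$t$.
\end{lemma}

\begin{proof}
The function $Q'e^{\tau t+\lambda z}=2e^{\tau t+\lambda z}\sum P_{jl}\tau^j\lambda^l$ is harmonic.
Hence $D_{\bar z}P_{jl}=-D_zD_{\bar z}P_{j,l+1}$, and descending induction on $l$ gives $D_{\bar z}P_{jl}=0$.

Let $P$ be any differential function with $D_{\bar z}P=0$.
Since $[\p/\p\bar f_{j,l+1},D_{\bar z}]=\p/\p\bar f_{jl}$, another descending induction gives $\p P/\p\bar f_{jl}=0$ for all $j$ and~$l$.
Then also $\p P/\p\bar z=0$. Finally, $P_{j0}$ is both real and holomorphic, so it depends only on~$t$.
\end{proof}

The equations of $\cS$ are analytic, so we may let all coordinates except $t$ take complex values near a real point.
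On this complexification $z$ and $\bar z$ are independent, and so are the jets of $f(t,z)$ and $\bar f(t,\bar z)$ before
the boundary conditions are imposed.
Since $1\pm\ii\eta_{x_1}\ne0$, the jets of the surface can be described by the jets of its Schwarz function, $\bar z=S(t,z)$, with $S_z\ne0$.
The curvature is $H=\frac\ii2S_z^{-3/2}S_{zz}$ for the appropriate branch (see~\cite{Davis}), and conditions~\eqref{EqBC} become
\begin{equation}\label{EqComplex}
S_t=f_z-\bar f_{\bar z}S_z,\qquad f_t=-\bar f_t-\bar f_{\bar z}f_z+hS_{zz},\qquad h=\ii\sigma S_z^{-3/2}.
\end{equation}
This is an evolution system for $(f,S)$ in which $\bar f$ is an arbitrary function evaluated at $\bar z=S$.
In the language of~\cite{KP}, it is foliated over the jets of~$\bar f$.
Its coordinates are the \emph{base variables} $t$, $z$, $\bar z$, $\bar f_{jl}$ and the \emph{fiber variables}
$f_l=f_{0l}$, $l\geqslant0$, and $S_l=\p_z^lS$, $l\geqslant1$.

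Exchanging the roles of $(z,f)$ and $(\bar z,\bar f)$ gives a second coordinate system on the same manifold.
It contains $z$, all $f_{jl}$, $\bar f_{01}$ and $1/S_1$. These quantities are therefore functionally independent.

\begin{lemma}\label{LemWeights}
Fix $t$ and let $P$ be a holomorphic function of $z$ and finitely many~$f_{jl}$.
Suppose that, when written in the base and fiber variables, $P$ involves no fiber variables other than $f_0$, $f_1$ and~$S_1$.
Then it does not involve~$S_1$.
\end{lemma}

\begin{proof}
We give the base variables the weight $0$ and set
\[
\begin{array}{llll}
\varrho(f_l)=l,\quad&\varrho(S_l)=l,&\varrho(f_{jl})=j+l&\mbox{if }\sigma=0,\\[.5ex]
\varrho(f_l)=2l,&\varrho(S_l)=2l-1,\quad&\varrho(f_{jl})=3j+2l\quad&\mbox{if }\sigma\ne0.
\end{array}
\]
The weight of a function of the base and fiber variables is the greatest weight of its arguments.
Dots will stand for terms of lower weight.
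Let $\mathsf D_t$ and $\mathsf D_z$ be the total derivatives of system~\eqref{EqComplex}, so that $f_{jl}=\mathsf D_t^j\mathsf D_z^lf_0$.

For $\sigma=0$ both operators raise weights by at most one, and $\mathsf D_tf_l=-\bar f_{01}f_{l+1}+\cdots$.

For $\sigma\ne0$ there is exactly one fiber variable $Y_m$ of each weight~$m$.
The operators $\mathsf D_z$ and $\mathsf D_t$ raise weights by at most two and three, respectively, and $\mathsf D_zY_m=Y_{m+2}$.
Differentiating~\eqref{EqComplex} in $z$ gives $\mathsf D_tY_m=hY_{m+3}+\cdots$ for even~$m$
and $\mathsf D_tY_m=Y_{m+3}+\cdots$ for odd~$m$.
Since $h$ has weight one, its derivatives do not contribute to the leading term when a power of $h$ times $Y_m$, $m\geqslant2$, is differentiated.

Induction starting from $f_{01}$ and $f_{10}$ now shows that, for $m=\varrho(f_{jl})>0$,
\[
f_{jl}=(-\bar f_{01})^jf_m+\cdots\quad\mbox{if }\sigma=0,\qquad
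f_{jl}=h^{\lceil j/2\rceil}Y_m+\cdots\quad\mbox{if }\sigma\ne0.
\]
Let $m$ be the greatest weight of an $f_{jl}$ on which $P$ depends, and suppose that $m>\varrho(f_1)$.
By assumption, the derivative of $P$ with respect to $f_m$ (resp.\ $Y_m$) vanishes. This means that
\[
\sum_{j+l=m}\frac{\p P}{\p f_{jl}}(-\bar f_{01})^j=0,\qquad\mbox{resp.}\qquad
\sum_{3j+2l=m}\frac{\p P}{\p f_{jl}}h^{\lceil j/2\rceil}=0.
\]
In each sum the exponents are distinct, since in the second one all $j$ have the same parity.
The second coordinate system shows that $\bar f_{01}$ and $h$ can be varied while $z$ and all $f_{jl}$ stay fixed.
So all coefficients vanish, contrary to the choice of~$m$.

Thus $P$ depends at most on $z$, $f_0$, $f_1$ and, for $\sigma=0$, on $f_{10}=-\bar f_{10}-\bar f_{01}f_1$.
None of these involves~$S_1$.
\end{proof}

\begin{proposition}\label{PropTwo}
If $n=2$ and $(Q,q)$ is a generalized symmetry, then $Q$ has order at most one.
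\end{proposition}

\begin{proof}
Suppose that $Q$ has order $k\geqslant2$. Put $P_l=P_{k-l,l}$ and fix a value of $t$ for which some $P_l$ is not identically zero.
The covectors $\tau\,dt+\lambda\,d\bar z$ and $(\tau+\lambda S_t)\,dt+\lambda S_1\,dz$ lie in $\cC$
and have the same restriction to the surface. Lemma~\ref{LemRefl} gives
\[
\sum_{l=0}^kP_l\,(\tau+\lambda S_t)^{k-l}(\lambda S_1)^l=\sum_{l=0}^k\bar P_l\,\tau^{k-l}\lambda^l.
\]
By Lemma~\ref{LemHol} this identity extends to the complexification, where each $\bar P_l$ is a function of the base variables.

Let $l$ be the least index with $P_l\not\equiv0$.
If $l\geqslant1$, the coefficient of $\tau^{k-l}\lambda^l$ gives $P_l=\bar P_lS_1^{-l}$, which contradicts Lemma~\ref{LemWeights}.
If $l=0$, then $P_0$ is a nonzero constant. The coefficient of $\tau^{k-1}\lambda$ and~\eqref{EqComplex} give
\[
P_1=\frac{\bar P_1-kP_0f_1}{S_1}+kP_0\bar f_{01}.
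\]
The numerator is not zero, because $f_1$ is a fiber variable. This again contradicts Lemma~\ref{LemWeights}.
\end{proof}

\section{First-order symmetries}\label{SecFirst}

We return to arbitrary $n\geqslant2$. It remains to solve the determining equations in order one.

\begin{theorem}\label{ThmSym}
For $g=0$, the generalized symmetries are exactly the pairs
\begin{equation}\label{EqList}
\begin{aligned}
&Q=X^\mu\phi_\mu+c\phi-\ell_1\cdot x+\gamma_0,\qquad q=-X^\mu N_\mu,\\
&X^0=T_0+(c+2\beta)t,\qquad (X^1,\dots,X^n)=\beta x+\Omega x+\ell_0+t\ell_1,
\end{aligned}
\end{equation}
where $T_0,\gamma_0,c,\beta\in\mathbb R$, $\ell_0,\ell_1\in\mathbb R^n$, $\Omega$ is a constant skew-symmetric matrix, and $\sigma(2c+\beta)=0$.
\end{theorem}

\begin{proof}
Let $(Q,q)$ be a generalized symmetry. By Propositions~\ref{PropMulti} and~\ref{PropTwo}, $Q$ has order at most one.
By Corollary~\ref{CorFirst}, $q=-X^\mu N_\mu$ with $X^\mu=\p Q/\p\phi_\mu$.
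Differentiating $K^1=0$ and using~\eqref{EqCauchy}, we find that $\sM^*N_\mu=\p_N\phi_\mu$ on~$\cS$.
The first equation of~\eqref{EqSym} therefore becomes
\begin{equation}\label{EqKin}
N_i\left(\frac{\p Q}{\p x_i}+\phi_i\frac{\p Q}{\p\phi}\right)+N_\mu\sM X^\mu=0.
\end{equation}

We claim that $Q$ is affine. For $n\geqslant3$ this is Lemma~\ref{LemAffine}.
For $n=2$, Lemma~\ref{LemHol} shows that $\p Q/\p\phi$ and $X^0$ depend only on~$t$.
By~\eqref{EqCauchy}, the derivative of $\sM\phi_j$ with respect to $\chi_t$ is $W^{-2}N_j$.
Differentiating~\eqref{EqKin} with respect to $\chi_t$ thus gives $N_iN_j\,\p^2Q/\p\phi_i\p\phi_j=0$.
The second derivatives here depend only on $t$, $x$ and $\nabla\phi$, and the slope can be varied independently. Hence they vanish.

So $Q=X^\mu\phi_\mu+c\phi+\gamma$, with coefficients depending on $(t,x)$.
In the equation $\Delta Q=0$, the terms with $\phi_{ti}$ give $X^0=T(t)$, and the terms free of $\phi$ give $\Delta\gamma=0$.
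Since $N_0=-N_i\phi_i$, equation~\eqref{EqKin} reads
\[
N_i\bigl[(X^i_j+X^j_i)\phi_j+(c-T_t)\phi_i+c_i\phi+\gamma_i+X^i_t\bigr]=0.
\]
Splitting with respect to $\nabla'\eta$, $\nabla\phi$ and $\phi$ shows that it is equivalent to
\[
c=c(t),\qquad X^i_j+X^j_i=2\beta\delta_{ij},\qquad \gamma_i=-X^i_t,\qquad\mbox{where}\quad 2\beta=T_t-c.
\]
Hence $(X^1,\dots,X^n)=\beta(t)x+\Omega(t)x+\ell(t)$ with skew-symmetric~$\Omega$.
The Hessian of $\gamma$ is symmetric and traceless, so $\beta$ and $\Omega$ are constant and $\gamma=-\ell_t\cdot x+\gamma_0(t)$.

For such $Q$, a direct calculation gives the identity
\begin{equation}\label{EqBern}
Z^\mu D_\mu Q-X^\mu D_\mu B=2(c+\beta)B+c_t\phi+\gamma_t,
\end{equation}
which is valid for arbitrary functions~$\phi$.
On $\cS$ we have $X^\mu D_\mu B=\sigma X^a\bar D_aH-qD_yB$.
Mean curvature is invariant under rigid motions and scales as an inverse length, so $H'q=X^a\bar D_aH+\beta H$. Therefore
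\[
\sM Q+\sP q=\sigma(2c+\beta)H+c_t\phi+\gamma_t.
\]
This vanishes on $\cS$ if and only if $\sigma(2c+\beta)=0$, $c_t=0$ and $\gamma_t=0$.
The last condition means that $\ell=\ell_0+t\ell_1$ and that $\gamma_0$ is constant.
We have obtained~\eqref{EqList}.
Conversely, each function $Q$ in~\eqref{EqList} is harmonic, and the same calculations verify~\eqref{EqSym}.
\end{proof}

The pair~\eqref{EqList} is the evolutionary form of the vector field
$-X^\mu\p_{x_\mu}+(c\phi-\ell_1\cdot x+\gamma_0)\p_\phi$.
In view of Note~\ref{NoteGravity}, this proves statement~1 of Theorem~\ref{ThmMain}.

\section{A criterion for characteristics of conservation laws}\label{SecCrit}

By Proposition~\ref{PropChar}, the space of local conservation laws is isomorphic to the space of their characteristics.
We can now describe the latter.

\begin{theorem}\label{ThmCL}
For $g=0$ and an interior function $Q$, these conditions are equivalent:

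1) $Q$ is the characteristic of a conserved pair;

2) $Q$ is the first component of a generalized symmetry, and $Q\Delta\phi$ is a total divergence;

3) $Q$ has the form~\eqref{EqList} with $c=n\beta$ and $\sigma\beta=0$.
\end{theorem}

\begin{proof}
Condition 1 implies condition 2 by Proposition~\ref{PropChar} and~\eqref{EqChar}.

For a symmetry~\eqref{EqList} put
\begin{equation}\label{EqCurrent}
F^\mu=QZ^\mu-BX^\mu.
\end{equation}
This is the usual Noether expression for Luke's Lagrangian~$B$~\cite{Luke}.
From~\eqref{EqBern} and $D_\mu X^\mu=c+(n+2)\beta$ we obtain the identity
\[
D_\mu F^\mu=Q\Delta\phi+(c-n\beta)B.
\]
The Euler operator maps $B$ to $-\Delta\phi\not\equiv0$, so $B$ is not a total divergence.
Hence condition 2 forces $c=n\beta$. Together with $\sigma(2c+\beta)=0$ this gives condition~3.

Assume condition 3. Then $D_\mu F^\mu=0$ on $\cL$ and $F^\mu N_\mu=\sigma Hq$ on~$\cS$.
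For $\sigma=0$ we take $G=0$.
For $\sigma\ne0$ we have $c=\beta=0$, and substitution of~\eqref{EqList} gives
$W^{-1}\nabla'\eta\cdot\bar\nabla q=\bar D_a(WX^a)$, which expresses the invariance of area under rigid motions.
Thus $Hq=\bar\nabla\cdot(q\nabla'\eta/W)-\bar D_a(WX^a)$, and we take
\[
G^0=-\sigma WX^0,\qquad G^a=\sigma(q\eta_a/W-WX^a),\quad a=1,\dots,n-1.
\]
In both cases $(F,G)$ is a conserved pair. By~\eqref{EqChar}, its characteristic is $\p F^n/\p\phi_y=Q$.
\end{proof}

The parameters $\gamma_0$, $T_0$, $\ell_0$, $\ell_1$ and $\Omega$ correspond to mass, energy, momentum, center of mass and angular momentum.
Their total number is $2+2n+\frac12n(n-1)=\frac12n(n+3)+2$.
For $\sigma=0$ the parameter $\beta$ adds the virial law, with the characteristic $(n+2)t\phi_t+x\cdot\nabla\phi+n\phi$.
By Note~\ref{NoteGravity}, the proof of Theorem~\ref{ThmMain} is complete.

\begin{note}\label{NoteDensities}
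Let us compare this with the count of surface densities, i.e., of the functions $G^0$ in pairs with $F^0=0$.
Call such a density trivial if it is the sum of a horizontal divergence and the flux $N_iA^{i0}$ of an interior field with $D_iA^{i0}=0$ on~$\cL$.
Trivial pairs with $F^0=0$ clearly have trivial densities.

Every conservation law has a representative with $F^0=0$. Indeed, for~\eqref{EqCurrent} we have, on~$\cL$,
\[
F^0=D_i\bigl(X^i\phi-\tfrac12X^0\phi\phi_i\bigr)-\ell_1\cdot x+\gamma_0,
\]
and a spatial divergence can be removed by subtracting a trivial pair.

Finally, a pair with trivial density is equivalent to one with $F^0=G^0=0$.
The latter stays conserved after multiplication by any function~$p(t)$.
By~\eqref{EqChar}, the characteristic of the product is the result of applying to $p$ a linear ordinary differential operator
whose zeroth-order coefficient is~$Q$.
By Theorem~\ref{ThmCL} this operator has finite-dimensional range, so it is zero. Thus $Q=0$ and the pair is trivial.

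Conserved densities modulo trivial ones therefore form a space of the dimension stated in Theorem~\ref{ThmMain}.
\end{note}

\section{An example}

Let $g$ be arbitrary again, and let the fluid rest on a smooth rigid bottom $y=\hat\eta(x')$ with conormal $\hat N=(0,-\nabla'\hat\eta,1)$.
Call a globally defined conservation law \emph{compatible with the bottom} if $F^\mu\hat N_\mu$ is a total divergence in $(t,x')$
on the jets of harmonic functions satisfying $\p_{\hat N}\phi=0$ at the bottom.
By~\eqref{EqCurl}, this property does not depend on the representative.
In the original frame, the vector field $X$ of Theorem~\ref{ThmCL} has the components
\[
X^0=T_0+(n+2)\beta t,\qquad
(X^1,\dots,X^n)=(\beta+\Omega)\bigl(x+\tfrac12gt^2e_n\bigr)+\ell_0+t\ell_1-gtX^0e_n,
\]
where $e_n$ is the vertical unit vector.

\begin{corollary}
A local conservation law is compatible with the bottom if and only if its vector field $X$ is tangent to the bottom at all times.
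\end{corollary}

\begin{proof}
For the representative~\eqref{EqCurrent} we have $F^\mu\hat N_\mu=-BX^\mu\hat N_\mu$ at the bottom, which proves sufficiency.
The trace $\hat\psi$ of $\phi$ on the bottom is unconstrained, and there
$B$ is the sum of $\hat\psi_t+g\hat\eta$ and a positive definite quadratic form in $\nabla'\hat\psi$.
Apply the Euler operator with respect to $\hat\psi$ to $BX^\mu\hat N_\mu$.
The second-order terms of the result vanish only if $X^\mu\hat N_\mu=0$.
\end{proof}

For a horizontal bottom and $g\ne0$, tangency means that
$\beta=0$, $\Omega e_n=0$, $\ell_0\cdot e_n=0$ and $\ell_1\cdot e_n=gT_0$.
Three-dimensional waves over a flat bottom thus have exactly seven independent compatible local conservation laws,
with or without surface tension.
They are mass, energy, the two horizontal components of momentum, the two horizontal components of the center of mass,
and the angular momentum about the vertical axis.

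All of the above concerns local conservation laws.
The question of additional nonlocal laws, raised in~\cite{GOT,OC}, is not addressed here.

\end{document}
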